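\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\Qb{\overline{\mathbb Q}}
\def\sA{\mathcal A}
\def\sL{\mathcal L}
\def\Per{{\rm Per}}
\def\Gal{{\rm Gal}}
\def\Rat{{\rm Rat}}
\def\Spec{{\rm Spec}}

\begin{document}
\title{Characteristic exponents and real specialization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ji, Xie and Zhang that the characteristic exponents of a non-exceptional rational map span an infinite-dimensional $\Q$-vector space. A small deformation with real parameters makes the coefficients of the map algebraic, and keeps any bound on the degrees of the lengths along a sequence of repelling cycles. After this elementary step, it is enough to combine a theorem of Zdunik with equidistribution on $\P^1$ over a number field. The argument also gives Zhang's recent theorem on lengths and finitely generated fields, without relative equidistribution.
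\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $f\in\C(z)$ have degree $d\geq2$. Ji, Xie and Zhang \cite{JXZ} showed that, unless $f$ comes from an algebraic group, infinitely many of its characteristic exponents are linearly independent over $\Q$. The purpose of this note is to give a simpler proof.

\subsection{Lengths and exponents}
If $x\in\P^1(\C)$ is periodic with exact period $p$, its \emph{multiplier} is $\rho_f(x):=df^p(x)$ and its \emph{length} is $|\rho_f(x)|$. We write $\Per^*(f)$ for the set of periodic points with nonzero multiplier. For such a point, the \emph{characteristic exponent} is $\chi_f(x):=p^{-1}\log|\rho_f(x)|$. It is the mean of $\log\|df\|$ over the cycle of $x$, where the norm is spherical.

Let $\mu_f$ be the measure of maximal entropy of $f$, and let
$$\sL_f:=\int\log\|df\|\,d\mu_f$$
be its \emph{Lyapunov exponent}. We use three classical facts: $\mu_f$ is ergodic \cite{FLM,Lyubich}, $\sL_f$ is positive, and $f\mapsto\sL_f$ is continuous on the space $\Rat_d$ of complex rational maps of degree $d$ \cite{Mane,DeMarco}.

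Throughout, $\Qb$ is the algebraic closure of $\Q$ in $\C$. We write $\overline f$ for the map $z\mapsto\overline{f(\overline z)}$. It satisfies $\rho_{\overline f}(\overline x)=\overline{\rho_f(x)}$ and $\sL_{\overline f}=\sL_f$.

\subsection{Exceptional maps}
\begin{Def}
The map $f$ is \emph{exceptional} if it is a Latt\`es map, or is conjugate to $z^{\pm d}$ or to $\pm T_d$, where $T_d$ is the Chebyshev polynomial of degree $d$.
\end{Def}
The last two families are the maps of monomial type of \cite{JXZ}. For Latt\`es maps and flexible Latt\`es maps, we follow \cite{MilnorLattes}.

\subsection{Statement of the results}
The main theorem is the following.

\begin{Thm}[{\cite[Theorem 1.4]{JXZ}}]\label{thmdim}
If $f\in\C(z)$ has degree $d\geq2$ and is not exceptional, then
$$\dim_\Q{\rm span}_\Q\{\chi_f(x):x\in\Per^*(f)\}=\infty.$$
\end{Thm}

We deduce it from a statement about degrees, which is easier to specialize.

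\begin{Thm}\label{thmdeg}
If $f\in\C(z)$ has degree $d\geq2$ and is not exceptional, then it has a sequence $(x_n)_{n\geq1}$ of distinct repelling periodic points with the following property. For every finitely generated field $H\subset\C$ and every sequence $(m_n)_{n\geq1}$ of positive integers,
$$\big[H(|\rho_f(x_n)|^{m_n}):H\big]\longrightarrow\infty .$$
\end{Thm}

Here the degrees may be infinite. Theorem \ref{thmdeg} is a sequential form of a theorem of Zhang \cite[Theorem A]{Zhang}. It contains \cite[Theorem 1.5]{JXZ}, which says that $f$ is exceptional when every length has a power in a fixed number field.

The remaining main result of \cite{JXZ} is a step in the original proof of Theorem \ref{thmdim}. We do not need it, but we give it a short independent proof in \S\ref{secalg}.

\begin{Thm}[{\cite[Theorem 1.2]{JXZ}}]\label{thmalg}
If $f\in\C(z)$ has degree $d\geq2$ and all its lengths are algebraic, then $f$ is a flexible Latt\`es map or is conjugate to a map in $\Qb(z)$.
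\end{Thm}

\subsection{Previous results}
\subsubsection{Multipliers in a number field}
Ji and Xie \cite{JX} proved Milnor's conjecture that a map whose multipliers are integers of an imaginary quadratic field is exceptional. Huguin \cite{Huguin} extended this to multipliers in any number field. He uses McMullen's rigidity theorem to make the map algebraic, and then shows that equidistribution contradicts Zdunik's theorem \cite{Zdunik} on cycles with exponent larger than $\sL_f$. The two proofs discussed next, and ours, build on this idea.

\subsubsection{The proof of Ji, Xie and Zhang}
Theorem \ref{thmdim} answers a question of Levy and Tucker, and its proof in \cite{JXZ} has two cases. Maps over $\Qb$ are treated with Yuan's equidistribution theorem and the dynamical Manin--Mumford theorem for $f\times\overline f$. Maps that are not postcritically finite are treated by reduction modulo primes, using a consequence of Siegel's theorem. Thurston's rigidity theorem shows that the two cases cover all non-exceptional maps.

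\subsubsection{The proof of Zhang}
The closest work is the recent preprint \cite{Zhang}, which removes the case distinction by working over a finitely generated field. It constructs an adelic polarization on a model of that field and applies the relative equidistribution theorem of Yuan and S.-W.~Zhang \cite{YZ}. It then returns to the given fiber by a submean inequality for plurisubharmonic functions. This gives an estimate for \emph{every} sequence of distinct periodic points, which we do not recover. Our observation is that one well-chosen sequence is enough, and that for this sequence an elementary specialization replaces all three steps.

Favre's notes \cite{Favre}, which we have not been able to consult, also discuss the theorems of \cite{JX,JXZ}.

\subsection{Sketch of the proof}
Apart from classical facts, the proof of Theorems \ref{thmdim} and \ref{thmdeg} quotes two results, both already used in \cite{Huguin}. They are equidistribution on $\P^1$ over a number field (Theorem \ref{thmequi}) and Zdunik's theorem (Theorem \ref{thmzd}).

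In \S\ref{secnum} we take a map $g$ over $\Qb$ and a sequence of cycles whose lengths have powers of bounded degree. We show that their exponents are asymptotically at most $\sL_g$. Pairing $g$ with $\overline g$ is an idea of \cite{JXZ}. As in \cite{Zhang}, we treat the two maps separately and use only a positive proportion of the Galois conjugates.

In \S\ref{secpers} we construct a sequence of cycles of $f$ with exponents larger than some $a>\sL_f$. This is the homoclinic construction of \cite[\S2]{JX} and \cite[\S2]{Huguin}. It uses only two inverse branches, so all the cycles and inequalities persist on a single neighborhood of $f$.

In \S\ref{secspec} and \S\ref{secproof} we choose a transcendence basis $t$ for the coefficients of $f$ and the field $H$, consisting of \emph{real} numbers, and we move $t$ to a nearby rational point. Since the parameters are real, the squared lengths are algebraic functions of them, and their degrees cannot increase at rational points. If Theorem \ref{thmdeg} failed, the new map would contradict \S\ref{secnum}. Real algebraic deformations appear in \cite[\S2]{JXZ}, where length spectrum rigidity is used to show that they are trivial. Here it does not matter whether the deformation is trivial. Cantat and Dujardin \cite{CD} also use a specialization argument, for H\'enon maps with multipliers in a number field.

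\section{Rational maps defined over $\Qb$}\label{secnum}
For a nonempty finite set $S\subset\P^1(\C)$, let $[S]$ be the uniform probability measure on $S$. We need the following case of the equidistribution theorem for small points on $\P^1$. See \cite{Autissier,FRL} and \cite[Theorem 10.24]{BR}, or \cite[\S2]{Huguin} for this formulation.

\begin{Thm}\label{thmequi}
Let $K\subset\C$ be a number field and let $g\in K(z)$ have degree at least $2$. If $(S_n)$ is a sequence of pairwise disjoint, nonempty, finite, $\Gal(\Qb/K)$-invariant sets of periodic points of $g$, then $[S_n]\to\mu_g$ weakly.
\end{Thm}

\begin{Prop}\label{propnum}
Let $g\in\Qb(z)$ have degree at least $2$, and let $(y_n)$ be a sequence of distinct points of $\Per^*(g)$. Suppose that there are positive integers $D$ and $m_n$ such that each $|\rho_g(y_n)|^{m_n}$ has degree at most $D$ over $\Q$. Then
$$\limsup_{n\to\infty}\chi_g(y_n)\leq\sL_g.$$
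\end{Prop}

\begin{proof}
Let $p_n$ and $\rho_n$ be the exact period and the multiplier of $y_n$. Passing to a subsequence that realizes the upper limit, we may assume that the $p_n$ are distinct. Let $K$ be a number field over which $g$ and $\overline g$ are defined. Put $\Gamma:=\Gal(\Qb/K)$, and let $\Gamma_n\subseteq\Gamma$ be the stabilizer of $|\rho_n|^{m_n}$. It is an open subgroup of index at most $D$. Every $\sigma\in\Gamma_n$ fixes $(\rho_n\overline{\rho_n})^{m_n}$, so
\begin{equation}\label{eqpair}
\log|\sigma(\rho_n)|+\log|\sigma(\overline{\rho_n})|=2p_n\chi_g(y_n)\qquad(\sigma\in\Gamma_n).
\end{equation}

Let $C_n$ be the cycle of $y_n$, and set $S_n:=\Gamma\cdot C_n$ and $E_n:=\Gamma_n\cdot C_n$. Both are unions of cycles of exact period $p_n$, and $[S_n]\to\mu_g$ by Theorem \ref{thmequi}. Since $E_n\subseteq S_n$ and $\#S_n\leq D\,\#E_n$, we have $[E_n]\leq D[S_n]$. Hence every limit point of $([E_n])$ is a $g$-invariant probability measure bounded by $D\mu_g$, and it equals $\mu_g$ by ergodicity. Thus $[E_n]\to\mu_g$.

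The group $\Gamma_n$ permutes the cycles in $E_n$ transitively, and $\sigma(C_n)$ has multiplier $\sigma(\rho_n)$. Let $d\sigma$ be the Haar probability measure on $\Gamma_n$. As $\log\|dg\|$ is upper semicontinuous and bounded above,
$$\limsup_{n\to\infty}\frac1{p_n}\int_{\Gamma_n}\log|\sigma(\rho_n)|\,d\sigma
=\limsup_{n\to\infty}\int\log\|dg\|\,d[E_n]\leq\sL_g.$$
The same argument for $\overline g$ and $\overline{y_n}$, with the same groups $\Gamma_n$, gives
$$\limsup_{n\to\infty}\frac1{p_n}\int_{\Gamma_n}\log|\sigma(\overline{\rho_n})|\,d\sigma\leq\sL_{\overline g}=\sL_g.$$
Add the two inequalities and use \eqref{eqpair}.
\end{proof}

\section{Persistent cycles with large exponents}\label{secpers}
The next theorem is due to Zdunik \cite[Proposition 4]{Zdunik}. We quote the version with infinitely many points given by Huguin \cite[\S2]{Huguin}, on which \cite{JXZ} and \cite{Zhang} also rely.

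\begin{Thm}\label{thmzd}
A non-exceptional rational map $f$ of degree at least $2$ has infinitely many periodic points $x$ with $\chi_f(x)>\sL_f$.
\end{Thm}

\begin{Lem}\label{lempers}
Let $f\in\Rat_d$ be non-exceptional. There are $a>0$, an open neighborhood $U\subset\Rat_d$ of $f$, and, for $n\geq1$, positive integers $N_n$ and holomorphic functions $x_n:U\to\C$ such that, for every $g\in U$, the points $x_n(g)$ are distinct and
$$g^{N_n}(x_n(g))=x_n(g),\qquad\chi_g(x_n(g))>a>\sL_g.$$
\end{Lem}

\begin{proof}
The forward orbits of the critical points contain only finitely many periodic points. By Theorem \ref{thmzd}, there is a periodic point $z_0\in\C$ outside these orbits with $\chi_f(z_0)>\sL_f>0$. Let $p$ be its period, and fix $a$ with $\sL_f<a<\chi_f(z_0)$. Let $\phi_0$ be the local inverse of $f^p$ that fixes $z_0$. Choose $0<\theta<1$ and a small disc $\Delta$ centered at $z_0$ such that $\phi_0$ is defined near $\overline\Delta$ and $|\phi_0'|\leq\theta e^{-pa}$ on $\overline\Delta$. The sets $\phi_0^k(\overline\Delta)$ then shrink to $z_0$.

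The Julia set has no isolated point, and the backward orbit of $z_0$ is dense in it \cite[\S4]{Milnor}. So $f^l(w)=z_0$ for some $w\in\Delta\setminus\{z_0\}$ and $l\geq1$. By the choice of $z_0$, the point $w$ is not critical for $f^l$. Let $\psi_0$ be the local inverse of $f^l$ with $\psi_0(z_0)=w$. Take $k$ large and put $q:=kp$. Then $\phi:=\phi_0^k$ and $\psi:=\psi_0\circ\phi_0^k$ are inverse branches of $f^q$ and $f^{q+l}$ defined near $\overline\Delta$, and they satisfy:
\begin{itemize}
\item[(i)] $\phi(\overline\Delta)$ and $\psi(\overline\Delta)$ are disjoint subsets of $\Delta$;
\item[(ii)] $|\phi'|<e^{-qa}$ and $|\psi'|<e^{-(q+l)a}$ on $\overline\Delta$.
\end{itemize}
Indeed, as $k\to\infty$ the two images shrink to $z_0$ and to $w$, and both derivatives are $O(\theta^ke^{-qa})$.

By the implicit function theorem and the compactness of $\overline\Delta$, these branches continue to inverse branches $\phi_g$ and $\psi_g$ of $g^q$ and $g^{q+l}$, holomorphic in $(g,z)$ for $g$ in a neighborhood $U$ of $f$ and $z$ near $\overline\Delta$. Shrink $U$ so that (i), (ii) and $\sL_g<a$ hold for all $g\in U$.

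Let $x_n(g)$ be the fixed point of the contraction $\phi_g^n\circ\psi_g$ of $\overline\Delta$. It is the limit of the iterates of $z_0$ under this contraction, uniformly in $g$, so it is holomorphic on $U$. It is fixed by $g^{N_n}$, where $N_n:=(n+1)q+l$, and (ii) gives $|(g^{N_n})'(x_n(g))|>e^{N_na}$. Hence $\chi_g(x_n(g))>a$. Finally, suppose that $x_n(g)=x_{n'}(g)=x$ with $n<n'$. Applying $g^{nq}$ gives $\psi_g(x)=\phi_g^{n'-n}(\psi_g(x))$, which contradicts (i).
\end{proof}

\section{Specialization of algebraic functions}\label{secspec}
Let $t\in\R^r$ have algebraically independent coordinates over $\Q$, and let $B\subset\R^r$ be an open ball centered at $t$. If $r=0$, then $B$ is a point.

The real-analytic functions $B\to\C$ form an integral domain containing $\Q[T]$, where $T=(T_1,\dots,T_r)$ are the coordinates. Let $\sA(B)$ be the subring of those that are algebraic over $\Q(T)$. Thus a real-analytic function $u$ lies in $\sA(B)$ when $P(s,u(s))=0$ on $B$ for some nonzero $P\in\Q[T,Y]$. This ring has two closure properties.
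\begin{itemize}
\item[(a)] A real-analytic function that is a root of a nonzero polynomial with coefficients in $\sA(B)$ lies in $\sA(B)$. This is transitivity of algebraic extensions, applied in the field of fractions.
\item[(b)] If $u\in\sA(B)$, then $\overline u\in\sA(B)$. Indeed $s$ is real, so $P(s,\overline{u(s)})=0$.
\end{itemize}

\begin{Lem}\label{lemspec}
For every $u\in\sA(B)$ and every $s\in B\cap\Q^r$,
$$[\Q(u(s)):\Q]\leq[\Q(t,u(t)):\Q(t)]<\infty.$$
\end{Lem}

\begin{proof}
Let $P\in\Q[T,Y]$ be the minimal polynomial of $u$ over $\Q(T)$, with denominators cleared. Since $T\mapsto t$ is an isomorphism $\Q(T)\to\Q(t)$, the polynomial $P(t,Y)$ is irreducible over $\Q(t)$ and has degree $\deg_YP$. It vanishes at $u(t)$, so $\deg_YP=[\Q(t,u(t)):\Q(t)]$.

The polynomial $P(s,Y)$ might be zero, so we approach $s$ along a line. Choose $v\in\Q^r$ with $P(s+v,Y)\neq0$, and write
$$P(s+Xv,Y)=X^kQ(X,Y),\qquad Q\in\Q[X,Y],\quad Q(0,Y)\neq0.$$
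Then $Q(\varepsilon,u(s+\varepsilon v))=0$ for all small real $\varepsilon\neq0$. By continuity, $u(s)$ is a root of $Q(0,Y)$, whose degree is at most $\deg_YP$.
\end{proof}

\section{Proofs of Theorem \ref{thmdeg} and Theorem \ref{thmdim}}\label{secproof}
\begin{proof}[Proof of Theorem \ref{thmdeg}]
Take $a$, $U$, $N_n$ and the functions $x_n$ from Lemma \ref{lempers}. The points $x_n(f)$ are distinct and repelling. Suppose that, for some $H$ and $(m_n)$, the numbers $|\rho_f(x_n(f))|^{m_n}$ have bounded degree over $H$ for $n$ in an infinite set $I$.

Write $f=F/G$ with coprime polynomials $F$ and $G$. Let $\Sigma\subset\R$ be the finite set of real and imaginary parts of their coefficients and of a finite set of generators of $H$. Let $t\in\R^r$ list a maximal algebraically independent subset of $\Sigma$. The field $\Q(\Sigma,i)$ contains $H$ and is finite over $\Q(t)$. So there is an integer $D$ such that
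\begin{equation}\label{eqdeg}
|\rho_f(x_n(f))|^{m_n}\text{ has degree at most $D$ over }\Q(t)\qquad(n\in I).
\end{equation}

Each coefficient of $F$ and $G$ is algebraic over $\Q(t)$, hence is a simple root of $P(t,Y)$ for some $P\in\Q[T,Y]$. By the implicit function theorem, it is the value at $t$ of an element of $\sA(B)$, for a small ball $B$ centered at $t$. These finitely many functions define a real-analytic family $(f_s)_{s\in B}$ with $f_t=f$. Shrink $B$ so that $f_s\in U$ for all $s\in B$. Note that $B$ does not depend on $n$.

Fix $n\in I$, and consider the real-analytic functions
$$\xi(s):=x_n(f_s),\qquad\lambda(s):=(f_s^{N_n})'(\xi(s))$$
on $B$. Composing homogeneous lifts, we write $f_s^{N_n}=F_n/G_n$, where $F_n,G_n\in\sA(B)[z]$ have no common root for any $s\in B$. The function $\xi$ is a root of the nonzero polynomial $F_n(z)-zG_n(z)$. In particular $G_n(\xi)$ has no zero, and
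$$G_n(\xi)\,\lambda=F_n'(\xi)-\xi\,G_n'(\xi).$$
By (a), first $\xi$ and then $\lambda$ belong to $\sA(B)$. By (b),
$$u_n:=(\lambda\overline\lambda)^{m_n}\in\sA(B).$$
For every $s\in B$, the number $u_n(s)$ is a positive integer power of $|\rho_{f_s}(x_n(f_s))|^{m_n}$. By \eqref{eqdeg}, $u_n(t)$ therefore has degree at most $D$ over $\Q(t)$.

Now choose any $s\in B\cap\Q^r$ and put $g:=f_s$. By Lemma \ref{lemspec}, the map $g$ lies in $\Qb(z)$, and $u_n(s)$ has degree at most $D$ over $\Q$ for every $n\in I$. Proposition \ref{propnum} gives
$$\limsup_{n\in I,\ n\to\infty}\chi_g(x_n(g))\leq\sL_g.$$
But $g\in U$, so $\chi_g(x_n(g))>a>\sL_g$ for all $n$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmdim}]
We conclude as in \cite[\S4]{JXZ} and \cite[Corollary 1.5]{Zhang}. Suppose that the span has a finite basis $b_1,\dots,b_k$, and put $H:=\Q(e^{b_1},\dots,e^{b_k})$. For each $x\in\Per^*(f)$ there is an integer $m\geq1$ with $m\log|\rho_f(x)|\in\Z b_1+\dots+\Z b_k$. Then $|\rho_f(x)|^m\in H$, which contradicts Theorem \ref{thmdeg}.
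\end{proof}

\section{Proof of Theorem \ref{thmalg}}\label{secalg}
This section is independent of \S\S\ref{secnum}--\ref{secproof}. In place of length spectrum rigidity, it uses three older results.
\begin{itemize}
\item[(1)] For $g\in\Rat_d$, we have $\sL_g=\lim_n\frac1{nd^n}\sum_x\log|dg^n(x)|$, where $x$ runs over the repelling fixed points of $g^n$ \cite{BDM}. Since $g$ has finitely many attracting cycles and indifferent points contribute zero, we may instead sum over all fixed points of $g^n$ with nonzero multiplier, counted with multiplicity.
\item[(2)] A holomorphic family $(g_s)$ of rational maps is stable if and only if $s\mapsto\sL_{g_s}$ is pluriharmonic \cite{DeMarco}.
\item[(3)] In a stable algebraic family over an irreducible quasi-projective variety, either all the maps are conjugate or all are flexible Latt\`es maps \cite[Theorem 2.2]{McMullen}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thmalg}]
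Let $A\subset\C$ be a finitely generated $\Qb$-algebra containing the coefficients of $f$ and $\overline f$ and the inverses of their resultants. After inverting one more element, we may assume that the irreducible variety $V:=\Spec(A)$ is smooth. We get an algebraic family $(f_s)_{s\in V(\C)}$ of maps of degree $d$ that contains $f$.

Let $M_n(Y):=\prod_x(Y-df^n(x))$, where $x$ runs over the $d^n+1$ fixed points of $f^n$, counted with multiplicity. This monic polynomial lies in $A[Y]$ and specializes to the corresponding polynomial of each $f_s$ \cite[\S4.5]{Silverman}. So the multipliers of $f$ are integral over $A$, and likewise those of $\overline f$. If $\lambda$ is a nonzero root of $M_n$, then $|\lambda|\in\Qb$, so $\lambda^{-1}=\overline\lambda/|\lambda|^2$ is also integral over $A$. The lowest nonzero coefficient $c_n\in A$ of $M_n$ thus has an inverse that is integral over $A$, and is therefore a unit of $A$.

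It follows that, for every $s\in V(\C)$, the number $c_n(s)$ is up to sign the product of the nonzero multipliers of $f_s^n$ at its fixed points. The functions $\frac1{nd^n}\log|c_n(s)|$ are pluriharmonic and bounded above by $2\log\sup\|df_s\|$. By (1), they converge pointwise to $\sL_{f_s}$, which is then pluriharmonic by Harnack's theorem. By (2) and (3), either $f$ is a flexible Latt\`es map or it is conjugate to every $f_s$. In the second case, take $s\in V(\Qb)$.
\end{proof}

\end{document}
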